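# A short proof that the maximal points of an ω-algebraic domain need not form a Gδ-set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order the nonempty finite binary words by putting $s\le t$ when $s$ is a prefix of $t$ and the last digit of $s$ is at most the last digit of $t$. We show that the maximal points of the ideal completion of this poset do not form a $G_\delta$-set in the Scott topology. This gives a short, elementary proof of the theorem of Li, Shen, Wang, Xi and Zhao that answered a question of Martin.

## 1. Introduction

An *ω-algebraic domain* is an algebraic dcpo with countably many compact elements. Domains carry the Scott topology, and $\operatorname{Max}P$ denotes the set of maximal elements of $P$.

For a countably based domain $P$, the set $\operatorname{Max}P$ is a $G_\delta$-set if $P$ satisfies the Lawson condition [6] or if $\operatorname{Max}P$ is regular [9]. Martin [8, Section 8] asked whether it is always a $G_\delta$-set. The answer is no.

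**Theorem** (Li, Shen, Wang, Xi and Zhao [7]). *There is an ω-algebraic domain $P$ such that $\operatorname{Max}P$ is not a $G_\delta$-set in the Scott topology of $P$.*

### Previous work

The only complete direct proof I know is the original one [7]. It glues together a countable family of chains and two copies of the tree of finite and infinite sequences of natural numbers. The order has five defining clauses. Transitivity, directed completeness and algebraicity are checked by cases, and a diagonal argument finishes the proof.

The theorem also follows indirectly from results in logic. The Gandy–Harrington space is the space of maximal filters of a countable poset (Mummert [10]; see also [11]), and hence the maximal point space of an ω-algebraic domain. It is not quasi-Polish (an observation of de Brecht recorded in [5]), whereas every $G_\delta$-subspace of an ω-algebraic domain is quasi-Polish [1]. This route needs effective descriptive set theory.

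Two later constructions are short but do not give the theorem. Xi, Shen and Zhao [13] construct an ideal domain whose maximal points do not form a $G_\delta$-set, but it has uncountably many compact elements. The closing example of Xi, Shen, Ho and Zhao [12] adjoins one point above all the irrationals in a model of $\mathbb R$. The properties claimed for it would imply the theorem, but as defined it is not a dcpo (see the remark in Section 2).

### What is new

The contribution is a simpler example and proof. The example is generated by one set of words with one rule for comparing them. There is no gluing, and neither the order axioms nor the domain axioms require a case analysis. Using an ideal completion would also shorten [7], but its three components and five clauses would remain. Here a single binary tree does the work of all three components.

The final diagonal step follows the pattern of [7] and is the usual Baire category argument. The idea of a second layer above a tree is also in [7]; here the last digit of a word selects the layer. Keeping "rational" points maximal while making "irrational" points non-maximal is also the aim of the example in [12].

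Section 2 contains the entire proof. Section 3, which is not needed for the theorem, shows that the construction gives more.

## 2. Proof of the theorem

An *ideal* of a poset $B$ is a nonempty directed lower set. Recall that if $B$ is countable, then its ideals, ordered by inclusion, form an ω-algebraic domain $\operatorname{Idl}(B)$ [2, Proposition I-4.10]. Indeed, directed suprema are unions, so each principal ideal ${\downarrow}s$ is compact, and every ideal is the directed union of the principal ideals it contains.

**The example.** Let $B$ be the set of nonempty finite words over $\{0,1\}$, with

$$
s\le t\quad\Longleftrightarrow\quad s\text{ is a prefix of }t\ \text{ and }\ \operatorname{last}(s)\le\operatorname{last}(t). \tag{$*$}
$$

This relation is the intersection of a partial order and a preorder, so it is a partial order. Let $P=\operatorname{Idl}(B)$.

If $x$ is a binary sequence with infinitely many 0s, let $Z(x)$ be the set of its prefixes that end in 0. This is a nonempty chain and a lower set in $B$, so $Z(x)\in P$.

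**Lemma.** *The ideal $Z(x)$ is non-maximal if and only if $x$ has infinitely many 1s.*

*Proof.* If $x$ has infinitely many 1s, then any two nonempty prefixes of $x$ lie below a longer prefix ending in 1. So the nonempty prefixes of $x$ form an ideal, and it properly contains $Z(x)$.

Conversely, let $I\supsetneq Z(x)$ be an ideal. Each word in $I$ has a common extension with arbitrarily long prefixes of $x$, so it is itself a prefix of $x$. Hence any $t\in I\setminus Z(x)$ ends in 1. For each $s\in Z(x)$, an upper bound of $s$ and $t$ in $I$ is a prefix of $x$ that ends in 1 and is at least as long as $s$. So $x$ has infinitely many 1s. ∎

**Proof of the theorem.** Let $U_1,U_2,\dots$ be Scott open sets containing $\operatorname{Max}P$. We find a non-maximal element in all of them.

Start with the empty word $w_0$. Given $w_{n-1}$, the ideal

$$
Z(w_{n-1}1000\cdots)=\bigcup_{k\ge1}{\downarrow}(w_{n-1}10^k)
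$$

is maximal by the lemma, so it belongs to $U_n$. The union is increasing and $U_n$ is Scott open. We can therefore choose $w_n=w_{n-1}10^k$, with $k\ge1$, such that ${\downarrow}w_n\in U_n$.

Let $x$ be the sequence that extends every $w_n$. It has infinitely many 0s and infinitely many 1s, so $Z(x)$ is a non-maximal element of $P$. For every $n\ge1$ we have $Z(x)\supseteq{\downarrow}w_n$, and hence $Z(x)\in U_n$. Thus $\bigcap_nU_n\ne\operatorname{Max}P$. ∎

**Remark on the example in [12].** That example takes an ω-ideal domain $D$ with $\operatorname{Max}D\cong\mathbb R$ and adds a point $p$ above exactly those elements of $D$ that lie below an irrational. Let $q$ be rational. Each compact $k\le q$ determines a neighbourhood of $q$ in $\mathbb R$, so $k$ lies below an irrational, and hence below $p$. The compact elements of $D$ below $q$ thus form a directed set whose only upper bounds are the incomparable points $q$ and $p$. This set has no supremum. In our example, each "irrational" ideal $Z(x)$ has its own point above it.

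## 3. Two complements

The existence of examples with the following stronger properties can also be extracted from the Gandy–Harrington route. The point here is that rule $(*)$ gives them directly.

We use the standard base for the Scott topology of an ideal completion, which consists of the sets $N_s=\{I:s\in I\}$.

### The maximal point space

**Proposition 1.** *For the domain $P$ of Section 2, the space $\operatorname{Max}P$ is Hausdorff, and it is not homeomorphic to a $G_\delta$-subspace of any continuous dcpo.*

So "regular" cannot be weakened to "Hausdorff" in Martin's result, and the failure cannot be repaired by choosing another model of the same space.

*Proof.* For a binary sequence $x$, let $M(x)$ be the set of all its nonempty prefixes if $x$ has infinitely many 1s, and let $M(x)=Z(x)$ otherwise. In both cases $M(x)$ is an ideal.

Let $I$ be a maximal ideal. It is infinite, since a finite ideal has the form ${\downarrow}s$ and is properly contained in ${\downarrow}(s1)$. Being directed, $I$ therefore consists of prefixes of a unique sequence $x$. If some member of $I$ ends in 1, then taking upper bounds with arbitrarily long members of $I$ shows that $x$ has infinitely many 1s. It follows that $I\subseteq M(x)$, and so $I=M(x)$.

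Distinct maximal ideals thus come from distinct sequences. They therefore contain words $s$ and $t$, respectively, with no common extension. Since $N_s\cap N_t=\varnothing$, the space $\operatorname{Max}P$ is Hausdorff.

Let $E\subseteq\{0,1\}^{\mathbb N}$ be the subspace of eventually zero sequences. The set

$$
C=\operatorname{Max}P\setminus\bigcup\{N_s: s\text{ ends in }1\}=\{Z(x):x\in E\}
$$

is closed in $\operatorname{Max}P$. Under the bijection $Z\colon E\to C$, the preimage of $N_s$ is empty if $s$ ends in 1, and is the set of sequences in $E$ extending $s$ if $s$ ends in 0. These sets form a base of $E$, so $C\cong E$. As $E$ is a nonempty countable metrizable space without isolated points, $C$ is not a Baire space.

Suppose that $\operatorname{Max}P$ is embedded as a $G_\delta$-subspace of a continuous dcpo $D$, and let $F$ be the closure of $C$ in $D$. Continuous dcpos and their closed subspaces are locally compact and sober, and every locally compact sober space is Baire (see [2, 3]). Then $C=F\cap\operatorname{Max}P$ is a dense $G_\delta$-subspace of the Baire space $F$. Hence $C$ is Baire, a contradiction. ∎

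### Changing the alphabet

De Brecht [1] showed that the maximal points of a countably based domain always form a co-analytic set. With a larger alphabet, rule $(*)$ attains this bound.

**Proposition 2.** *There is an ω-algebraic domain $P'$ such that $\operatorname{Max}P'$ is complete co-analytic. In particular, $\operatorname{Max}P'$ is not Borel.*

*Proof.* Take as alphabet the tree $A=\mathbb N^{<\mathbb N}$, ordered by extension, and write $0$ for its root. Order the nonempty finite words over $A$ by $(*)$, and let $P'$ be the ideal completion. For $x\in A^{\mathbb N}$ with infinitely many 0s, define the ideal $Z(x)$ as before.

We claim that $Z(x)$ is non-maximal if and only if $x$ has an infinite subsequence $b_1\le b_2\le\cdots$ of nonzero letters. Given such a subsequence, the prefixes ending at its terms form a chain, and the lower set they generate is an ideal properly containing $Z(x)$.

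Conversely, as in the lemma, an ideal $I\supsetneq Z(x)$ consists of prefixes of $x$ and contains a word $t_1$ with nonzero last letter. Given $t_i\in I$, let $t_{i+1}\in I$ be an upper bound of $t_i$ and a longer member of $Z(x)$. The last letters of $t_1<t_2<\cdots$ form the required subsequence. This proves the claim.

Enumerate $A\setminus\{0\}$ without repetition as $a_1,a_2,\dots$. For a tree $T\subseteq A$, put

$$
x_T=0\,c_1\,0\,c_2\cdots,\qquad
c_n=\begin{cases}a_n&\text{if }a_n\in T,\\ 0&\text{otherwise.}\end{cases}
$$

Whether a given word lies in $Z(x_T)$ depends on only finitely many of the conditions $a_n\in T$. So $T\mapsto Z(x_T)$ is a continuous map from the Polish space of trees to $P'$.

No nonzero letter is repeated in $x_T$, and every infinite branch of $T$ has a subsequence whose indices in the enumeration increase. By the claim, $Z(x_T)$ is therefore maximal exactly when $T$ has no infinite branch. The set of trees on $\mathbb N$ with no infinite branch is complete co-analytic, and hence not Borel [4, Theorem 27.1]. Together with de Brecht's upper bound, this proves the proposition. ∎
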